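# Dynamic Pooling with Arbitrary Rewards: A 0.33-Competitive Algorithm for Edge-Weighted Windowed Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive one at a time, and each can wait for $d$ further arrivals to be pooled with a second job. For arbitrary pooling rewards and adversarial arrivals, this is the edge-weighted online windowed matching problem. Its published guarantees come from a reduction to online bipartite matching with free disposal. That reduction currently gives a competitive ratio of $0.3$, and it cannot certify more than $(1-1/e)/2\approx0.316$. We pass this barrier by proving that a randomized $0.33$-competitive algorithm exists for every $d$, on general graphs with indivisible jobs. The proof combines a rounding scheme that keeps the availability of waiting jobs exactly independent with a martingale analysis of opportunity costs. The rounding scheme is explicit, while the fractional plan that it rounds is obtained by a minimax argument.

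## 1 Introduction

Delivery and ride-sharing platforms save travel by serving two requests in one trip. Requests can wait only briefly. When one reaches its deadline, the platform must choose a partner for it, although any candidate might have been worth more to a request that has not yet arrived.

Ma, Ma, and Romero (2025) resolve this trade-off for the distance saved in a linear city. They charge each job a fixed opportunity cost, its *potential*, and prove that the resulting greedy algorithm has regret $O((\log d)/d)$ per job. They also show that this depends on the reward topology: for another reward function on the same line, the regret per job stays constant.

What can a platform guarantee with neither a forecast nor any structure on the rewards? This is the problem of Ashlagi et al. (2023), whose arrival model Ma et al. adopt. No deterministic algorithm has a positive competitive ratio, and no randomized algorithm beats $1/2$. Ashlagi et al. obtain $1/4$ by reducing the problem, at the loss of a factor of two, to online bipartite matching with free disposal. The latter problem admits no ratio above $1-1/e$ (Karp et al. 1990), so the reduction cannot certify a ratio above $(1-1/e)/2$.

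In this paper, we bypass the reduction and obtain a ratio beyond that limit.

### 1.1 Model Description

A total of $n$ jobs arrive in sequence. Each job becomes *critical* after $d$ further arrivals, and must then be matched to a waiting job or dispatched alone. The reward for matching two jobs is revealed when the later one arrives. Rewards are arbitrary and are fixed in advance by an adversary, who knows the algorithm but not its random choices.

### 1.2 Main Contributions

**Theoretical results.** Theorem 1 gives a randomized algorithm that collects at least $0.33$ of the hindsight optimum in expectation. The guarantee also holds against the linear relaxation of the hindsight problem, and it needs no large-market assumption. Table 1 compares it with earlier bounds.

| Result | Ratio |
|---|---|
| Reduction with the greedy algorithm (Ashlagi et al. 2023) | $0.25$ |
| Reduction with Blanc and Charikar (2021); see Huang et al. (2024) | $0.268$ |
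| Reduction with Farhadi and Hajiaghayi (2026) | $0.3$ |
| Largest guarantee that the reduction could give | $0.316\ldots$ |
| **Theorem 1** | $\mathbf{0.33}$ |
| Upper bound for all algorithms (Ashlagi et al. 2023) | $0.5$ |

*Table 1. Competitive ratios under arbitrary rewards and adversarial arrivals.*

The result has two limitations. It does not determine the optimal ratio, and it does not provide a polynomial-time algorithm.

**Proof techniques.** We construct a fractional plan and round it online.

Rounding is difficult on a general graph because a match needs both of its jobs to be available, and earlier matches correlate these events. We label each job *open* or *closed*, and keep the labels mutually independent at every deadline. To achieve this, a critical job scans its candidates while tracking the posterior probability that it is still seeking a partner, given the labels it has left behind. Occasionally it closes a candidate without matching it. Theorem 2 bounds the resulting loss through a convex function of this posterior.

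The plan exploits information that the reduction discards. A job need not select an earlier partner on arrival, since it can decide at that partner's deadline. Under any prior over instances, the shadow price of a job is a martingale, and each edge constrains this martingale throughout the edge's lifetime. Theorem 3 converts the paths of these prices into a feasible solution of the hindsight dual. This solution takes the place of the potential, which is a feasible dual solution fixed in advance. Theorem 4 then removes the prior.

### 1.3 Further Related Work

#### 1.3.1 Dynamic matching.

Huang et al. (2018) allow arbitrary deadlines but consider unweighted graphs. Free disposal was introduced by Feldman et al. (2009). The ratio $1/2$ for that problem was first beaten by Fahrbach et al. (2022). Later improvements include Blanc and Charikar (2021), Huang et al. (2026), and the ratio $0.6$ in the revised preprint of Farhadi and Hajiaghayi (2026). Huang et al. (2024) survey these models.

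#### 1.3.2 Online rounding and minimax arguments.

Several of our tools come from earlier work. Designing a fractional algorithm around what can be rounded follows Buchbinder et al. (2023). The decomposition of rewards into levels follows Devanur et al. (2016). Martingale duals are standard in optimal stopping (Rogers 2002).

The closest work in method is Kesselheim et al. (2026). They derive competitive guarantees from minimax, compactness and martingale inequalities, including the ratio $1-1/e$ for fractional allocation with concave returns. We use the same reduction to a known prior, and Proposition 3 is related to their inequality for concave returns. The new ingredients here are the rounding scheme and the dual charges that allow it to benefit from waiting.

## 2 Preliminaries

Fix $d\ge1$. An instance $w$ specifies a reward $w_{jk}\ge0$ for each pair $j<k\le j+d$. In the notation of Ma et al., $w_{jk}=\max\{0,r(\theta_j,\theta_k)\}$. Job $k$ arrives at time $k$, and job $j$ becomes critical just after the arrival at time $j+d$. The *history* at time $t$ is $(w_{jk})_{k\le t}$.

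We append dummy jobs with zero rewards after job $n$. A match of zero reward is carried out as two solo dispatches. We write $z^+=\max\{z,0\}$.

### 2.1 Benchmark

Let $\mathsf{OPT}(w)$ be the maximum reward of a matching. By linear programming duality, it is at most

$$
\mathsf{LP}(w)=\min\Big\{\sum_j\lambda_j:\ \lambda\ge0,\ \ \lambda_j+\lambda_k\ge w_{jk}\ \text{ for all } j<k\le j+d\Big\}. \tag{1}
$$

**Theorem 1.** *For every $d\ge1$, there is a randomized online algorithm, which does not need to know $n$, such that on every instance*

$$
\mathbb E[\mathsf{ALG}(w)]\ \ge\ 0.33\,\mathsf{LP}(w)\ \ge\ 0.33\,\mathsf{OPT}(w).
$$

### 2.2 Fractional Plans

Set $a=0.48$, $b=0.52$ and $\Gamma=0.4664$. Define the concave, continuously differentiable function

$$
F(K)=\begin{cases}K,&K\le0.28,\\[2pt] 0.48-0.2\,e^{-5(K-0.28)},&K\ge0.28.\end{cases}
$$

A *plan* assigns a mass $g_{jk}\ge0$ to each pair $j<k\le j+d$, as a deterministic function of the history at time $j+d$. On every instance it must satisfy

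$$
\sum_{j<k}g_{jk}\le\Gamma\qquad\text{for all }k. \tag{2}
$$

The *value* of a plan on an instance is

$$
V(g,w)=\sum_j\int_0^\infty F(K_j(z))\,dz,\qquad\text{where}\quad K_j(z)=\sum_{k>j}g_{jk}\,\mathbf 1\{w_{jk}>z\}. \tag{3}
$$

Theorem 2 shows that any plan can be rounded online with expected reward at least its value. Theorem 4 gives a plan whose value is always at least $0.33\,\mathsf{LP}$. Together they prove Theorem 1.

## 3 Independence-Preserving Rounding

In this section, we fix a plan and an instance, so all masses are deterministic. Each job $k$ has a label, open or closed, and a deterministic *level* $\ell_k$, which will equal the probability that it is closed. Levels are linked to masses by

$$
G(\ell)=\ell-0.86\Big[a^4-\big((a-\ell)^+\big)^4\Big]-0.75\big((\ell-0.2)^+\big)^4,\qquad 0\le\ell\le b.
$$

We have $G(0)=0$, $G'>1/2$ and $G(b)=0.46648\ldots>\Gamma$.

**Algorithm 1.** Every job arrives open, with level $0$. When job $j$ becomes critical:

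1. If $j$ is open, make it *active* with probability $a/(1-\ell_j)$. In all other cases it is *inactive*. Set $x\leftarrow a$.
2. Scan the jobs $k>j$ with $g_{jk}>0$ in nonincreasing order of $w_{jk}$, breaking ties by index. For each such $k$:
   - Set $\ell\leftarrow\ell_k$, $\;p\leftarrow G^{-1}(G(\ell)+g_{jk})$ and $h\leftarrow(p-\ell)/(1-\ell)$.
   - If $k$ is open and $j$ is active, then with probability $\min\{1,h/x\}$ match $j$ with $k$, close $k$, and make $j$ inactive.
   - If instead $k$ is open and $j$ was already inactive, then with probability $(h-x)^+/(1-x)$ close $k$ without matching it.
   - Set $\ell_k\leftarrow p$. If $k$ is now open, set $x\leftarrow(x-h)^+/(1-h)$. Otherwise set $x\leftarrow x\ell/p$.
3. If $j$ is unmatched, dispatch it alone.

By (2), levels never exceed $b=1-a$. Also, $x$ never increases during a scan. Hence all the probabilities are well defined, with the convention $h/0=\infty$. A waiting job that is open is unmatched, so the algorithm produces a feasible matching.

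**Lemma 1.** *Just before job $j$ is processed, the labels of the jobs $k\ge j$ are independent, and job $k$ is closed with probability $\ell_k$. Throughout the scan, $x$ is the conditional probability that $j$ is active, given the new labels of the jobs scanned so far.*

*Proof.* We use induction on $j$ and then along the scan. Initially every job is open and has level $0$. After step 1, job $j$ is active with probability $a$, independently of all later labels.

Suppose that $k$ is about to be scanned, and condition on the new labels of the previously scanned jobs. The label of $k$ has not been read during this scan. It is therefore closed with probability $\ell$, independently of whether $j$ is active. If $k$ is open, it becomes closed with probability $\min\{x,h\}+(h-x)^+=h$.

Thus the new label of $k$ is closed with probability $\ell+(1-\ell)h=p$, whatever the earlier new labels were. The new labels are consequently independent of one another. They are also independent of the labels that are never scanned.

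Under the same conditioning, after this iteration we have

$$
\mathbb P(j\text{ active},\ k\text{ open})=(1-\ell)(x-h)^+,\qquad \mathbb P(j\text{ active},\ k\text{ closed})=\ell x.
$$

The second identity holds because $j$ is inactive whenever $k$ has just been closed. Dividing by $1-p=(1-\ell)(1-h)$ and by $p$, respectively, gives the two updates of $x$. ∎

We measure the progress of a scan by the increasing convex function

$$
\Psi(x)=\begin{cases}x,&0\le x\le1/5,\\[2pt] \tfrac15e^{5x-1},&x\ge1/5.\end{cases}
$$

Direct substitution gives

$$
\Psi(a-F(K))=e^{-5K}\Psi(a)\qquad\text{for all }K\ge0. \tag{4}
$$

**Proposition 1 (proof in Appendix A.1).** *For $0\le x\le a$ and $0\le\ell<p\le b$,*

$$
(1-p)\,\Psi\!\left(\frac{\big((1-\ell)x-(p-\ell)\big)^+}{1-p}\right)+p\,\Psi\!\left(\frac{x\ell}{p}\right)\ \le\ e^{-5(G(p)-G(\ell))}\,\Psi(x).
$$

**Theorem 2.** *For every plan $g$ and instance $w$, Algorithm 1 collects expected reward at least $V(g,w)$.*

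*Proof.* Fix a job $j$ and a reward level $z\ge0$. The scanned jobs with $w_{jk}>z$ form a prefix of the scan, of total mass $K=K_j(z)$. Let $x_z$ be the value of $x$ after this prefix.

By Lemma 1, the left side of Proposition 1 is the conditional expectation of $\Psi(x)$ after one iteration. Since $G(p)-G(\ell)=g_{jk}$ in that iteration, Jensen's inequality gives

$$
\Psi(\mathbb E[x_z])\le\mathbb E[\Psi(x_z)]\le e^{-5K}\Psi(a).
$$

By (4), $\mathbb E[x_z]\le a-F(K)$.

Job $j$ starts active with probability $a$, and it stops being active only by being matched. It is therefore matched to a later job with reward above $z$ with probability $a-\mathbb E[x_z]\ge F(K_j(z))$. Integrating over $z$ and summing over $j$ completes the proof. ∎

## 4 Performance of Fractional Plans

Set $\gamma=0.33$, $\alpha=0.3376$ and $\beta=0.669$. The analysis uses these constants through three inequalities:

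$$
\begin{aligned}
F(\alpha)&=0.48-0.2e^{-0.288}=0.33004\ldots\ \ge\gamma,\\
I:=\int_0^\infty e^{-v/\beta}F'(v)\,dv&=\beta\Big(1-\frac{5\beta}{1+5\beta}\,e^{-0.28/\beta}\Big)=0.33010\ldots\ \ge\gamma,\\
\kappa:=\frac{\alpha\beta}{\beta-\alpha}\ln\frac\beta\alpha&=0.46610\ldots\ \le\Gamma .
\end{aligned} \tag{5}
$$

The next two propositions bound the charges that we will place on the later and the earlier job of a pair, respectively.

**Proposition 2 (proof in Appendix A.2).** *Let $(M_s)_{s_0\le s\le T}$ be a bounded, nonnegative martingale with continuous paths. Then*

$$
\mathbb E\Big[\max_{s_0\le t\le T}\ \min\Big\{\alpha M_t,\ \beta\min_{s_0\le s\le t}M_s\Big\}\Big]\ \le\ \kappa\,\mathbb E[M_{s_0}].
$$

**Proposition 3 (proof in Appendix A.3).** *Let $K\ge0$ be a bounded random variable. Let $(X_s)_{0\le s\le T}$ be a martingale with continuous paths and $X_T=F'(K)$, and write $X^*=\min_sX_s$. Then*

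$$
\mathbb E\big[\max\{0,\ \gamma-\alpha F'(K),\ \gamma-\beta X^*\}\big]\ \le\ \mathbb E\big[F(K)-KF'(K)\big].
$$

### 4.1 Performance under a Known Prior

We first suppose that the instance is drawn from a known distribution, which may have arbitrary correlations.

**Theorem 3.** *For every finitely supported distribution over instances, there is a plan $g$ with $\mathbb E[V(g,w)]\ge\gamma\,\mathbb E[\mathsf{LP}(w)]$.*

*Proof.* Pad the instances in the support to a common length $n$, and let $T=n+d$. Let $\mathcal F_t$ be generated by the history at time $t$. Choose nonnegative, $\mathcal F_{j+d}$-measurable masses $g_{jk}$, for $k\le n$, that maximize $\mathbb E[V(g,w)]$ subject to (2). This is a finite-dimensional program with a differentiable concave objective over a polytope.

Setting all other masses to zero extends the solution to a plan on all instances. Indeed, once a history disagrees with every instance in the support, so do all its continuations. Hence (2) is preserved.

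*Shadow prices.* The Karush–Kuhn–Tucker conditions provide random variables $q_k\ge0$, which vanish wherever (2) is slack, such that

$$
D_{jk}:=\int_0^{w_{jk}}F'(K_j(z))\,dz\ \le\ \mathbb E[q_k\mid\mathcal F_{j+d}], \tag{6}
$$

with equality wherever $g_{jk}>0$. It follows that

$$
\sum_j\int_0^\infty\mathbb E\big[K_j(z)F'(K_j(z))\big]\,dz=\sum_{j<k}\mathbb E[g_{jk}D_{jk}]=\sum_{j<k}\mathbb E[g_{jk}q_k]=\Gamma\sum_k\mathbb E[q_k].
$$

Consequently,

$$
\mathbb E[V(g,w)]=\Gamma\sum_k\mathbb E[q_k]+\sum_j\int_0^\infty\mathbb E\big[F(K_j(z))-K_j(z)F'(K_j(z))\big]\,dz. \tag{7}
$$

*Continuous revelation.* For the analysis only, we reveal the instance gradually between arrivals. Each step from $\mathcal F_t$ to $\mathcal F_{t+1}$ can be written as finitely many binary splits. To resolve a split with conditional probabilities $\pi$ and $1-\pi$, run a fresh Brownian motion from $\pi$ until it hits $1$ or $0$. Take the first branch if it hits $1$. Compress these runs, one after another, into the interval $[t,t+1]$.

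This construction generates an instance with the given distribution, together with a filtration $(\mathcal G_s)_{0\le s\le T}$. For every function $Z$ of the instance, $\mathbb E[Z\mid\mathcal G_s]$ is continuous in $s$, and it equals $\mathbb E[Z\mid\mathcal F_s]$ at integer times.

*Dual solution.* Define

$$
M_k(s)=\mathbb E[q_k\mid\mathcal G_s],\qquad X_j(z,s)=\mathbb E[F'(K_j(z))\mid\mathcal G_s],\qquad X_j^*(z)=\min_sX_j(z,s),
$$

and the two nonnegative charges

$$
\begin{aligned}
Q_k&=\max_{k\le t\le T}\ \min\Big\{\alpha M_k(t),\ \beta\min_{k\le s\le t}M_k(s)\Big\},\\
P_j&=\int_0^\infty\max\big\{0,\ \gamma-\alpha F'(K_j(z)),\ \gamma-\beta X_j^*(z)\big\}\,dz .
\end{aligned}
$$

Fix a pair $j<k\le\min\{j+d,n\}$. The definition of $P_j$ and (6) give

$$
\gamma w_{jk}-P_j\le\alpha D_{jk}\le\alpha M_k(j+d).
$$

For every $s\in[k,j+d]$, the reward $w_{jk}$ is already $\mathcal G_s$-measurable. Therefore

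$$
\gamma w_{jk}-P_j\le\beta\int_0^{w_{jk}}X_j(z,s)\,dz=\beta\,\mathbb E[D_{jk}\mid\mathcal G_s]\le\beta M_k(s).
$$

Taking $t=j+d$ in the definition of $Q_k$ yields $\gamma w_{jk}\le P_j+Q_k$. Thus $\lambda_j=(P_j+Q_j)/\gamma$ is almost surely feasible in (1).

Proposition 2 and (5) give $\mathbb E[Q_k]\le\Gamma\,\mathbb E[q_k]$. Proposition 3, applied for each $z$, bounds $\mathbb E[P_j]$ by the $j$-th integral in (7). Hence

$$
\gamma\,\mathbb E[\mathsf{LP}(w)]\le\sum_j\mathbb E[P_j+Q_j]\le\mathbb E[V(g,w)].\qquad∎
$$

### 4.2 Performance under Adversarial Arrivals

**Theorem 4.** *There is a single plan $g$ such that $V(g,w)\ge\gamma\,\mathsf{LP}(w)$ on every instance $w$.*

*Proof.* First let $S$ be a finite set of instances. The restrictions of plans to $S$ form a compact convex set. For a distribution $\pi$ on $S$, consider

$$
\sum_{w\in S}\pi(w)\big[V(g,w)-\gamma\,\mathsf{LP}(w)\big].
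$$

This expression is continuous, concave in $g$, and linear in $\pi$. By Theorem 3, its maximum over $g$ is nonnegative for every $\pi$. The minimax theorem then gives a plan that satisfies the required inequality on all of $S$.

The set of all plans is a closed subset of a product of copies of $[0,\Gamma]$, with one copy for each pair of jobs and each history. It is compact by Tychonoff's theorem. For a fixed instance $w$, the value $V(g,w)$ is a continuous function of finitely many coordinates. The plans with $V(g,w)\ge\gamma\,\mathsf{LP}(w)$ therefore form a closed set. We have shown that any finitely many of these sets intersect, so all of them intersect. ∎

Running Algorithm 1 on this plan proves Theorem 1.

## 5 Concluding Remarks and Future Work

Without forecasts or assumptions on the reward topology, a platform can secure $33\%$ of the hindsight pooling reward. This exceeds every guarantee available through the reduction to free disposal.

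The optimal ratio remains to be determined. The argument of Section 4 applies to any increasing, bounded, continuously differentiable concave $F$ with $F(0)=0$ and positive log-concave derivative, provided (5) holds. A rounding scheme with a larger such $F$, or a larger budget $\Gamma$, could therefore be substituted directly.

A second question is computational. Algorithm 1 needs one sort and one scan per deadline, and under a known prior the plan solves an explicit concave program. We do not know how to compute the prior-free plan of Theorem 4 efficiently.

## Appendix A: Proofs

### A.1 Proof of Proposition 1

Write $\delta=p-\ell$, and let

$$
x_o=\frac{((1-\ell)x-\delta)^+}{1-p},\qquad x_c=\frac{x\ell}{p},\qquad N=(1-p)\Psi(x_o)+p\Psi(x_c).
$$

We must show that $N\le e^{-5\delta+5W}\Psi(x)$, where

$$
W=0.86\Big[\big((a-\ell)^+\big)^4-\big((a-p)^+\big)^4\Big]+0.75\Big[\big((p-0.2)^+\big)^4-\big((\ell-0.2)^+\big)^4\Big].
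$$

Both brackets are nonnegative. For $u>0$, we will use

$$
(u+\delta)^4-u^4=u^2\delta^2\varphi(\delta/u),\qquad\text{where}\quad \varphi(s)=\frac4s+6+4s+s^2>14.8. \tag{8}
$$

The bound on $\varphi$ follows from $s^2\ge1.6s-0.64$, which gives $\varphi(s)\ge4/s+5.6s+5.36\ge2\sqrt{22.4}+5.36$.

**Case 1: $x_o=0$.** Since $\Psi$ is convex and $\Psi(0)=0$, we have $N\le\ell\,\Psi(x)$. The minimum of $\delta+e^{-5\delta}$ is $(1+\ln5)/5>0.52$. Hence $\ell\le b-\delta\le e^{-5\delta}$, as required.

In the remaining cases $x_o>0$, and so

$$
(1-p)x_o+px_c=x-\delta,\qquad x_o-x_c=\frac{\delta(x-p)}{p(1-p)}.
$$

**Case 2: $x_o,x_c\le1/5$.** Here $N=x-\delta$. If $x\le1/5$, then $x-\delta\le(1-5\delta)x\le e^{-5\delta}\Psi(x)$. If $x>1/5$, then $x-\delta\le\frac15e^{5(x-\delta)-1}=e^{-5\delta}\Psi(x)$.

Outside Cases 1 and 2, we have $x\ge\max\{x_o,x_c\}>1/5$. Using $\Psi(z)\le\frac15e^{5z-1}$ for both outcomes gives

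$$
N\le e^{-5\delta+\Lambda(t)}\Psi(x),\qquad\text{where}\quad\Lambda(t)=\ln(1-p+pe^{-t})+pt,\quad t=\frac{5\delta(x-p)}{p(1-p)}. \tag{9}
$$

**Case 3: $x\ge p$.** We show that $\Lambda(t)\le5W$. Let $y=a-p$, and note that $1/2-p\ge y$. For $\tau>0$, the inequality $1/(e^\tau-1)\ge1/\tau-1/2$ gives

$$
0\le\Lambda'(\tau)=\frac{p(1-p)}{1-p+1/(e^\tau-1)}\le\frac{p(1-p)\,\tau}{1+y\tau}.
$$

In particular, $\Lambda$ is increasing on $[0,\infty)$, so it suffices to treat $x=a$. If $y=0$, then $t=0$ and $\Lambda(t)=0$. Assume that $y>0$.

We have $yt\le5y^2/(0.52+y)<5/3$. For $0\le z\le5/3$, expansion gives $(2+1.2z)^2\le(1+z)(4+1.2z)$. Thus, on $[0,t]$, the function $\tau/(1+y\tau)$ is at most the derivative of $\tau^2/(2+1.2y\tau)$. Integrating,

$$
\Lambda(t)\le\frac{p(1-p)\,t^2}{2+1.2yt}=\frac{12.5\,\delta^2y^2}{p(1-p)+3\delta y^2}.
$$

By (8), $W\ge0.86\,\delta^2y^2\varphi(s)$ with $s=\delta/y$. Since $2.5/0.86<2.91$, it suffices to prove

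$$
\varphi(s)\,\big[p(1-p)+3\delta y^2\big]\ge2.91\qquad\text{for }0<\delta\le p<a. \tag{10}
$$

First suppose that $\delta\ge0.2$, so that $p\ge0.2$. The bracket in (10) is at least $p(1-p)+0.6y^2$, which increases with $p$ and exceeds $0.207$ at $p=0.2$. The product therefore exceeds $14.8\cdot0.207>3$.

Next suppose that $\delta<0.2$. Hold $s$ fixed and decrease $p$, which increases $\delta=sy$, until $\delta=0.2$ or $\delta=p$. The bracket equals $p(1-p)+3sy^3$, whose derivative in $p$ is $0.04+2y-9\delta y>0$. The left side of (10) thus decreases along the way, and only the case $\delta=p$ remains.

When $\delta=p$, the left side of (10) equals

$$
\frac{(a+y)(a^2+y^2)(0.52+y+3y^2)}{y^2}\ \ge\ \frac{0.0575}{y^2}+\frac{0.2304}{y}+0.8117+1.6912y+2.44y^2+3y^3.
$$

Since $3y(y-0.35)^2\ge0$, we have $3y^3\ge2.1y^2-0.3675y$. By the AM–GM inequality, the right side above is at least

$$
2\sqrt{0.0575\cdot4.54}+2\sqrt{0.2304\cdot1.3237}+0.8117>2.93.
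$$

This proves (10).

**Case 4: $x<p$.** Now $x_o<x_c<\ell$. Because Case 2 does not apply, $x_c>1/5$, and hence $u:=\ell-0.2>0$.

We first reduce to $x\ge0.2+\delta$. Suppose that $x<0.2+\delta$, and increase $x$ to this value, which is less than $p$. Along the way, $0<x_o\le x-\delta\le1/5<x_c$. Writing $E=e^{5x_c-1}$, we have $N=(1-\ell)x-\delta+pE/5$, and so

$$
\frac{dN}{dx}-5N=\delta(5-E)-(1-\ell)(5x-1)\ge\delta(5\ell-E).
$$

Using $5\ell\delta/p\le5p/4<1$, we also have

$$
\ln E\le\frac{(1+5\delta)\ell}{p}-1=\frac\delta p\,(5\ell-1)\le\frac{5\ell-1}{5\ell}\le\ln(5\ell).
$$

Thus $dN/dx\ge5N$, which means that $N/\Psi(x)$ does not decrease as $x$ increases. We may therefore assume $0<p-x\le u$.

Hoeffding's lemma gives $\Lambda(t)\le t^2/8$. Hence

$$
\frac{\Lambda(t)}5\le c(p)\,\delta^2u^2,\qquad\text{where}\quad c(p)=\frac{5}{8p^2(1-p)^2}.
$$

With $y=(a-p)^+$, inequality (8) gives $W\ge\delta^2(11.1u^2+12.7y^2)$. By (9), it remains to check that $(c(p)-11.1)u^2\le12.7y^2$. We use $u\le p-0.2$ on three ranges.

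- If $0.39\le p\le0.52$, then $c(p)<11.05$, and the left side is negative.
- If $0.31\le p\le0.39$, then $c(p)<13.7$, and $2.6\cdot0.19^2<12.7\cdot0.09^2$.
- If $0.2<p\le0.31$, then $c(p)<24.5$, and $13.4\cdot0.11^2<12.7\cdot0.17^2$.

This completes the proof. ∎

### A.2 Proof of Proposition 2

Let $Q$ be the maximum in the statement. Condition on the information at time $s_0$, and write $m=M_{s_0}$. We always have $Q\le\beta m$, so assume that $m>0$.

Fix $v\in(\alpha m,\beta m)$. If $Q>v$, then $M$ reaches $v/\alpha$ before it reaches $v/\beta$. Stop $M$ when it reaches either value, or at time $T$. By continuity, the stopped process minus $v/\beta$ is a nonnegative martingale. Optional stopping gives

$$
\mathbb P(Q>v)\le\frac{m-v/\beta}{v/\alpha-v/\beta}.
$$

Therefore

$$
\mathbb E[Q]\le\alpha m+\frac{\alpha\beta}{\beta-\alpha}\int_{\alpha m}^{\beta m}\Big(\frac mv-\frac1\beta\Big)\,dv=\kappa m.
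$$

Removing the conditioning completes the proof. ∎

### A.3 Proof of Proposition 3

For $y\ge0$, define

$$
\xi(y)=\int_0^\infty e^{-v/\beta}F'(y+v)\,dv.
$$

This function decreases strictly and continuously from $\xi(0)=I$ to $0$. It satisfies $\xi'=\xi/\beta-F'$, so

$$
F(y)-\frac1\beta\int_0^y\xi(v)\,dv=I-\xi(y). \tag{11}
$$

We first show that

$$
\Delta(y):=F(y+\alpha)-F(y)-\xi(y)\ \ge\ \gamma-I\qquad\text{for all }y\ge0. \tag{12}
$$

Since $\ln F'(v)=-5(v-0.28)^+$ is concave and nonincreasing, the ratio $R(v)=F'(y+v)/F'(v)$ lies in $(0,1]$ and is nonincreasing in $v$. We can write

$$
\Delta(y)=\int_0^\infty\big(\mathbf 1\{v\le\alpha\}-e^{-v/\beta}\big)F'(v)R(v)\,dv.
$$

The factor in parentheses is nonnegative for $v\le\alpha$ and negative afterwards. Hence $\Delta(y)\ge R(\alpha)\Delta(0)$. By (5), we have $\Delta(0)=F(\alpha)-I\ge\gamma-I$ and $\gamma-I\le0$. This proves (12).

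Now write $\phi=F'(K)$. Because $K$ is bounded, $X^*$ is bounded away from zero. We can therefore define a bounded random variable $Y\ge0$ by

$$
\xi(Y)=\min\{I,\ \beta X^*\}.
$$

For $y\ge0$, the event $\{Y>y\}$ is the event $\{X^*<\xi(y)/\beta\}$. Stopping $X$ when it first falls below a level $c$ gives $\mathbb E[\phi\,\mathbf 1\{X^*<c\}]\le c\,\mathbb P(X^*<c)$. Consequently,

$$
\mathbb E[Y\phi]=\int_0^\infty\mathbb E[\phi\,\mathbf 1\{Y>y\}]\,dy\le\frac1\beta\,\mathbb E\Big[\int_0^Y\xi(y)\,dy\Big].
$$

Together with (11), this yields $\mathbb E[F(Y)-Y\phi]\ge\mathbb E[I-\xi(Y)]$.

By concavity, $K$ maximizes $F(v)-v\phi$ over $v\ge0$. Comparing it with $v=Y$ and with $v=Y+\alpha$, we obtain

$$
\mathbb E[F(K)-K\phi]\ \ge\ \mathbb E\Big[I-\xi(Y)+\big(F(Y+\alpha)-F(Y)-\alpha\phi\big)^+\Big].
$$

The quantity inside the last expectation is at least

$$
I-\xi(Y)=(I-\beta X^*)^+\ge\max\{0,\ \gamma-\beta X^*\}.
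$$

By (12), it is also at least $I+\Delta(Y)-\alpha\phi\ge\gamma-\alpha\phi$. This completes the proof. ∎
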